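# Stability of a linear plant in feedback with one Clegg integrator is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a single-input single-output linear plant with rational coefficients, in feedback with one Clegg integrator, is stable. The result holds for a one-parameter family of plants of fixed order, in the standard hybrid model, with or without spatial and temporal regularization. Each loop in the family is either globally exponentially stable or has an exponentially growing solution. The rate does not depend on the parameter, so the growth exponent cannot even be approximated. Consequently, no computable bound on the number of pieces makes piecewise quadratic Lyapunov functions a complete stability test.

## 1 Introduction

The basic reset control system consists of a linear plant and a Clegg integrator [6], whose state $z$ is set to zero when it stops having the sign of its input:

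$$
\begin{cases}\dot x_p=A_px_p+B_pz,\quad \dot z=e:=-C_px_p, & ez\ge 0,\\ x_p^+=x_p,\quad z^+=0, & ez\le 0.\end{cases}\tag{1}
$$

Such loops can meet specifications that no linear controller can meet [2]. Their stability has been studied mainly in three ways; see the survey [14].

- Quadratic Lyapunov functions give tractable sufficient conditions [3, 13].
- Piecewise quadratic functions reduce the conservatism, at a cost that grows with the number of pieces [1, 19]. Della Rossa, Goebel, Tanwani and Zaccarian [7] show that their decrease need only be checked on a dense set, and they construct several such functions for (1) with an integrating plant.
- Necessary and sufficient conditions are known for first-order plants [12].

The question behind these works is whether (1) admits an exact stability test for general plants.

Stability is known to be undecidable for richer classes. In discrete time these include piecewise affine maps [4], systems with many saturations [5] and model predictive control [11]. In continuous time there are recent results on polynomial vector fields [10, 16] and on uniform stability under arbitrary switching [20]. None of these constructions applies to (1). Here there is one linear flow, the only nonlinear operation erases one scalar, and the reset times are zeros of exponential polynomials that depend on the state.

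We show that stability of (1) is nevertheless undecidable, for rational plants of a fixed order. It remains so under the promise that the loop either decays or grows at a known exponential rate.

The reduction uses the classical encoding of Turing machines by tilings [15]. Forcing every trajectory to contain arbitrarily long computations is an idea of Hooper [9], also used in [15]. Obtaining a grid from two multiplicatively independent bases is in the spirit of [18]. The main work is to make a reset loop carry out such a computation exactly, and to control all of its other solutions.

Section 2 recalls the model and Section 3 states the result. Section 4 gives an undecidable problem for contracting maps, and Section 5 encodes it in a plant. Section 6 analyzes the closed loop. Section 7 draws the consequences for Lyapunov functions.

**Notation:** We write $\mathrm e^t$ for the exponential and $e$ for the error signal. The exponent of a prime $p$ in an integer $n\neq0$ is $\operatorname{ord}_p n$. Vector inequalities are componentwise. For a smooth function $F$ on $[0,\infty)$ we set $\|F\|:=\max_{i\le4}\sup_{t\ge0}\mathrm e^{t}|F^{(i)}(t)|$. A *double zero* of $F$ is a point where $F=F'=0$ and $F''\ne0$. The letter $C$ denotes absolute constants.

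## 2 Resets as impulses

### 2.1 Background

Let $x=(x_p,z)$ and, for $\varepsilon\ge0$, let

$$
A_F=\begin{bmatrix}A_p&B_p\\-C_p&0\end{bmatrix},\quad A_J=\begin{bmatrix}I&0\\0&0\end{bmatrix},\quad \mathcal C=\{e(\varepsilon e+z)\ge0\},\quad \mathcal D=\{e(\varepsilon e+z)\le0\}.
$$

Given a dwell time $\rho\ge0$ and a timer $\tau\geq0$, we consider the hybrid system

$$
\begin{cases}\dot x=A_Fx,\ \ \dot\tau=1,& x\in\mathcal C\ \text{ or }\ \tau\le\rho,\\ x^+=A_Jx,\ \ \tau^+=0,& x\in\mathcal D\ \text{ and }\ \tau\ge\rho,\end{cases}\tag{2}
$$

with solutions in the sense of [8]. The case $\varepsilon=\rho=0$ is (1). The case $\varepsilon>0$, $\rho=0$ is the model used in [7], and $\rho>0$ gives the temporal regularization of [12, 13].

**Definition 1.** System (2) is *globally exponentially stable (GES) with rate $\alpha>0$* if, for some $M$, all solutions satisfy $|x(t,j)|\le M\mathrm e^{-\alpha t}|x(0,0)|$. It is *unstable with rate $\alpha$* if some solution is defined for all $t\ge0$ and satisfies $|x(t,j)|\ge\mathrm e^{\alpha t}$. △

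For $\rho>0$ we have $j\le1+t/\rho$, so GES implies uniform global asymptotic stability of $\{x=0\}$ in the sense of [8].

For upper bounds it suffices to consider solutions with finitely many jumps. Write $x(t)$ for the state after all jumps at time $t$. The *size* $a(s)$ of the jump at time $s$ is the value of $z$ that it erases. Let $\mathbf e$ be the last coordinate vector, and set

$$
g(t)=\mathbf e^\top\mathrm e^{A_Ft}\mathbf e,\qquad k=-g',\qquad f(t)=\mathbf e^\top\mathrm e^{A_Ft}x(0,0),\qquad u(t)=\sum_{s\le t}a(s).
$$

By superposition, $x(t)=\mathrm e^{A_Ft}x(0,0)-\sum_{s\le t}a(s)\mathrm e^{A_F(t-s)}\mathbf e$. In particular,

$$
z(t)=f(t)-\sum_{s\le t}a(s)g(t-s),\qquad e(t)=\dot f(t)+\sum_{s\le t}a(s)k(t-s).\tag{3}
$$

If $F$ and $F'$ decay exponentially, then

$$
\sum_{s\le t}a(s)F(t-s)=\int_0^\infty F'(r)\,\big(u(t-r)-u(t)\big)\,dr.\tag{4}
$$

Our matrices $A_F$ will be Hurwitz. Then $\int k=1$, and $E:=z+u$ satisfies $E=f+k*u$. Since $z=0$ after a jump, $u$ holds the value that $E$ had at the last jump.

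The stability proof uses only three properties of solutions, valid for all $\varepsilon$ and $\rho$.

- **(R1)** A jump requires $ez\le0$.
- **(R2)** If $z>0$, $e>0$ and $\tau>\rho$ at some time, then $e\ge0$ until the next jump, and $e=0$ at that jump.
- **(R3)** For $t'<t$, $\ \sum_{t'<s\le t}|a(s)|+|z(t)|\le|z(t')|+\int_{t'}^t|e|$.

Property (R2) holds because points with $z>0$ and small $e<0$ lie outside $\mathcal C$.

### 2.2 A prototype

**Example 1.** Let $k_0(r)=2(2-r)$ on $[1,2]$ and $k_0=0$ elsewhere. Then $(k_0*u)(t)$ is an average of $u$ over $[t-2,t-1]$, so sampling it cannot enlarge the range of $u$. If $u=(-1)^n$ on $[n,n+1)$, then $k_0*u$ moves strictly monotonically from $(-1)^n$ to $(-1)^{n+1}$ on $[n,n+1]$. This square wave therefore reproduces itself, with one reset per unit of time. △

The kernels constructed below are close to $k_0$. The square wave serves as a clock, and the data are carried by small variations in the sizes of its jumps.

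## 3 Main result

**Theorem 1.** *There exist $\alpha,\rho_0>0$, a set $\Xi\subset\mathbb Q\cap[0,1]$, and plants $(A_p(\xi),B_p,C_p(\xi))$ of a fixed order $n_p$, whose entries are affine in $\xi$ with rational coefficients, with the following properties. For all $\xi\in\mathbb Q\cap[0,1]$, $\varepsilon\ge0$ and $\rho\in[0,\rho_0]$:*

*(i) $A_F$ is Hurwitz, and its characteristic polynomial does not depend on $\xi$;*

*(ii) if $\xi\notin\Xi$, then (2) is GES with rate $\alpha$;*

*(iii) if $\xi\in\Xi$, then (2) is unstable with rate $\alpha$.*

*Moreover, from any Turing machine one can compute a $\xi$ that belongs to $\Xi$ if and only if the machine does not halt.*

**Corollary 1.** *Fix any $\varepsilon,\rho\ge0$. For rational plants of order $n_p$, Lyapunov stability, global attractivity and GES of (2) are each undecidable. For $\rho=0$, no algorithm approximates the worst-case growth exponent within any fixed additive error.*

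*Proof.* Multiply $A_p,B_p,C_p$ by a rational $c>0$. Up to a change of time, the new loop is the old one with parameters $c\varepsilon$ and $c\rho$, and both rates become $c\alpha$. Take $c$ small for the first claim and large for the second. Since solutions can be scaled, case (iii) violates all three stability properties. ∎

**Remark 1.** Adding $\lambda_rI$ to $A_F$ multiplies solutions by $\mathrm e^{\lambda_rt}$ and turns the Clegg integrator into the first-order reset element $\dot z=\lambda_rz+e$. Taking $c\alpha>|\lambda_r|$ gives undecidability for every such element with a rational pole and $\rho\le\rho_0/c$. △

**Remark 2.** The sets $\mathcal C$ and $\mathcal D$ are closed and overlap, as in [7, 8, 13]. A solution may therefore either jump or keep flowing when $e$ touches zero without crossing. The growing solutions in (iii) use both options. We make no claim about the deterministic rule that resets at every zero of $e$. △

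## 4 An undecidable problem for contractions

The analysis in Section 6 requires the computation to be a small perturbation of Example 1. We therefore need an undecidable problem with arbitrarily small gains.

**Proposition 1.** *There exist integers $q,m\geq1$ and a constant $C_0$ such that, for every sufficiently small rational $\mu>0$, there are $Y\in\mathbb Q^{q\times q}$ of norm at most $C_0\mu$, $H\in\mathbb Q^{m\times q}$ and $H_0,H_1\in\mathbb Q^m$ with the following property. Call $(v_n,w_n)_{n\in\mathbb Z}$ in $\mathbb R^q\times\{0,1\}^q$ a $\xi$-orbit if*

$$
v_{n+1}=\operatorname{diag}(w_n)(\mathbf 1+Yv_n),\qquad Hv_n+H_0+\xi H_1\ge0,\qquad \forall n\in\mathbb Z,\tag{5}
$$

*and let $\Xi$ be the set of $\xi\in\mathbb Q\cap[0,1]$ that have an orbit. Then all orbits satisfy $v_n\in[0,2]^q$, and from any Turing machine one can compute a $\xi$ that belongs to $\Xi$ if and only if the machine does not halt.*

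### 4.1 Two self-similar sequences

For $n\ne0$, let $\chi_2(n)\in\{0,1\}$ be the parity of $\operatorname{ord}_2n$. Let $\chi_3(n)=1$ if $n/3^{\operatorname{ord}_3n}\equiv1\pmod3$, and $\chi_3(n)=0$ otherwise.

For $p\in\{2,3\}$, the *defect* of a binary sequence $y$ at $n$ is the sequence $d_j=y_{n-j}-\chi_p(-j)$, $j\ge1$. We say that $y$ *obeys rule $p$ at $n$* if either $d\equiv0$, or $d$ has at least two nonzero terms and the first two, with indices $j_1<j_2$, satisfy $(d_{j_1},d_{j_2},j_2/j_1)\in\mathcal R_p$. Here

$$
\mathcal R_2=\{(\pm1,\mp1,2),\ (\pm1,\mp1,\tfrac32)\},\qquad \mathcal R_3=\{(1,-1,2),\ (-1,1,\tfrac32),\ (1,1,4)\}.
$$

**Lemma 1.** *(a) The sequence $\chi_p$ obeys rule $p$ at every $n<0$, with $j_1\le2p^{\operatorname{ord}_pn}$.*

*(b) If $y$ obeys rule $p$ at every $n\in\mathbb Z$, then for each $l$ there is a residue class of $n$ modulo $p^l$ on which $d_j=0$ for all $j<p^l$.*

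*Proof.* Suppose that $y_n=\chi_p(n)$ whenever $p\nmid n$. Put $y'_n=1-y_{2n}$ if $p=2$, and $y'_n=y_{3n}$ if $p=3$. The defect $d$ of $y$ at $pn$ vanishes off the multiples of $p$. If $d'$ is the defect of $y'$ at $n$, then $d_{2j}=-d'_j$ or $d_{3j}=d'_j$, respectively. So $y$ obeys the rule at $pn$ exactly when $y'$ obeys it at $n$. The operation $y\mapsto y'$ fixes $\chi_p$.

We write words backward, as $y_{n-1}y_{n-2}\cdots$. The reference words $\chi_p(-1)\chi_p(-2)\cdots$ begin with $010001$ for $p=2$ and $010011$ for $p=3$.

(a) By the first paragraph we may assume $p\nmid n$. For $p=2$ the defect begins with $(a,-1,b)$, where $a,b\in\{0,1\}$ are not both zero. For $p=3$ it begins with $(a,-1,1)$ if $n\equiv1$, and with $(1,a-1,0,1)$ if $n\equiv2$, where $a\in\{0,1\}$. In each case the rule holds with $j_1\le2$.

(b) It suffices to show that, after a shift, $y_n=\chi_p(n)$ for $p\nmid n$. Repeating the argument for $y'$ then gives this equality for $p^l\nmid n$, and the multiples of $p^l$ form the required class.

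Rule 2 excludes the words $11$, $0000$ and $010010$, hence also $1001$. Consecutive ones are thus at distance 2 or 4, and all ones lie in one parity class.

Rule 3 forces $11$ to continue as $1101$, and $00$ to continue as $001$. It would force $0101$ to continue as $010111$, so $0101$ is excluded. Thus $01$ continues as $01101$ or $01001$, and it recurs with period 3 throughout the past. Since $000$ and $111$ are excluded, $01$ occurs at arbitrarily large $n$ in some class modulo 3. This proves the claim. ∎

### 4.2 Reduction from tilings

We use the following standard fact; see [15]. There is a finite set of tiles, with west, east, south and north colors $\mathsf W,\mathsf E,\mathsf S,\mathsf N$ in $\{0,\dots,c\}$, with this property. From any Turing machine one can compute a finitely supported $I:\mathbb N\to\{0,\dots,c\}$ such that the machine does not halt if and only if $\mathbb N^2$ has a tiling with matching adjacent colors, color $0$ along the west boundary, and colors $I$ along the south boundary. The rows of the tiling are the successive configurations of a universal machine.

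*Proof of Proposition 1.* A *symbol* consists of two bits $y^{(2)},y^{(3)}$, a tile $\mathsf t$, and one triple from each of $\mathcal R_2$ and $\mathcal R_3$. We impose polynomial inequalities on a sequence of symbols $(s_n)$. Throughout, we use that a power series in $\mu$ with bounded integer coefficients equals its leading term times $1+O(\mu)$.

*Step 1: The rules.* Let $\Delta(\mu)=\sum_jd_j\mu^j$, where $d$ is the defect of $y=y^{(p)}$ at $n$. Since $\chi_p(p^2j)=\chi_p(j)$,

$$
Z_p(\mu):=\Delta(\mu)-\Delta(\mu^{p^2})=\sum_{j\ge1}y_{n-j}\big(\mu^j-\mu^{p^2j}\big)-\sum_{p^2\nmid j}\chi_p(-j)\mu^j .
$$

The last sum has periodic coefficients, so it is rational. The coefficients of $Z_p$ are bounded by 2 and agree with $d_j$ for $j<p^2j_1$.

Let $(\epsilon_1,\epsilon_2,r)\in\mathcal R_p$ be the triple in $s_{n-1}$. Put $U=\epsilon_1Z_p(\mu)$ and $V=\epsilon_1\epsilon_2\big(Z_p(\mu)^2-\epsilon_1Z_p(\mu^2)\big)$, and require

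$$
U\ge0,\qquad V\ge0,\qquad U^{2+2r}\le V^2\le5U^{2+2r}.\tag{6}
$$

These inequalities hold if $d\equiv0$. Otherwise the first one says $d_{j_1}=\epsilon_1$. If $c'\mu^j$ is the second nonzero term of $Z_p$, then $V=2\epsilon_2c'\mu^{j_1+j}(1+O(\mu))$, and if there is no second term, then $V=0$. Since $r<p^2$, for small $\mu$ the inequalities (6) hold exactly when $(d_{j_1},d_{j_2},j_2/j_1)=(\epsilon_1,\epsilon_2,r)$.

*Step 2: The tiling.* Let

$$
Q_1=\sum_{j\ge1}\big(\mathsf W(\mathsf t_{n-j})\mu^{5j}-\mathsf E(\mathsf t_{n-j})\mu^{10j}\big),\qquad Q_2=\sum_{j\ge1}\big(\mathsf S(\mathsf t_{n-j})\mu^{5j}-\mathsf N(\mathsf t_{n-j})\mu^{15j}\big)-\xi,
$$

and require

$$
\pm Q_i\le Z_2(\mu)^2+Z_3(\mu)^2,\qquad i=1,2.\tag{7}
$$

Take $\xi=\sum_{3\nmid j}I(\operatorname{ord}_2j)\mu^{5j}$. Its coefficients are periodic, so it is a rational number in $[0,1]$ computable from $I$. Both $Q_i$ are then series in $\mu^5$ with bounded integer coefficients. Their coefficients of index $2^a3^b$ vanish exactly when the arrangement $(a,b)\mapsto\mathsf t_{n-2^a3^b}$ has the correct west and south colors at $(a,b)$.

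Suppose (6) and (7) hold at all $n$. By Lemma 1(b) and the Chinese remainder theorem, the right side of (7) is arbitrarily small for suitable $n$. Arbitrarily many initial coefficients of $Q_1$ and $Q_2$ then vanish. By compactness, a tiling exists.

Conversely, given a tiling, for $n<0$ let $y^{(p)}_n=\chi_p(n)$ and let $\mathsf t_n$ be the tile at $(\operatorname{ord}_2n,\operatorname{ord}_3n)$. Lemma 1(a) provides triples satisfying (6). Let $J=\min_pp^{\operatorname{ord}_pn}$. For $j<J$ we have $\operatorname{ord}_p(n-j)=\operatorname{ord}_pj$, so $|Q_i|\le2c\mu^{5J}$. The right side of (7) is at least $\mu^{4J}/2$, again by Lemma 1(a). Hence (7) holds for all $n<0$. A limit of shifts of this sequence satisfies (6) and (7) on $\mathbb Z$.

*Step 3: Linearization.* The inequalities are polynomial in finitely many sums $\Sigma_n=\sum_{j\ge1}\varphi(s_{n-j})\mu^{lj}$, with $\varphi$ integer-valued and $l\ge1$. These satisfy $\Sigma_{n+1}=\mu^l(\Sigma_n+\varphi(s_n))$. As in Carleman linearization, let $X_n$ list their monomials of degrees 1 to 10. Then

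$$
X_{n+1}=\mu F_{s_n}(X_n),\tag{8}
$$

where the $F_s$ are affine with coefficients bounded uniformly in $\mu\le1$. For small $\mu$, the sequence $(X_n)$ is the only bounded solution of (8). Conditions (6) and (7) are affine in $X_n$.

Give $v$ coordinates $v^{s,0}$ and $v^{s,i}$, where $s$ is a symbol and $i$ indexes the entries of $X$. Put $X^s_i=v^{s,i}-v^{s,0}$ and $X=\sum_sX^s$. Define $(Yv)^{s,0}=0$ and $(Yv)^{s,i}=\mu F_s(X)_i$, with the constant term multiplied by $\sum_{s'}v^{s',0}$. The inequalities in (5) are:

- $\sum_sv^{s,0}=1$ and $|X_i^s|\le1/2$;
- for each $s$, its inequalities (6) applied to $X^s$, with constant terms multiplied by $v^{s,0}$;
- the inequalities (7) applied to $X$.

In an orbit, $v^{s,0}\in\{0,1\}$, so the first item bounds $v$. For small $\mu$ the entries of $Yv$ are then smaller than $1/2$ in modulus, and $v\in[0,2]^q$. The first item now forces $w_n^{s,i}=w_n^{s,0}$, with value 1 for exactly one symbol $s=s_n$. Thus orbits correspond to symbol sequences satisfying (6) and (7). ∎

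## 5 Construction of the plant

We use small constants, each chosen after the preceding ones:

$$
\beta,\quad\delta,\quad\eta,\quad\omega,\quad\zeta,\quad\kappa,\quad\nu,\quad\mu .
$$

The first three are absolute and are fixed in Section 6.1. The symbols $O(\kappa^j)$ and $o(1)$ refer to $\kappa\to0$ with all earlier data fixed.

### 5.1 Gaps and sites

Let $K=8q$. The group $\mathcal G=\{t:\mathrm e^{2\pi\mathrm it/K}\in\mathbb Q(\mathrm i)\}$ is dense in $\mathbb R$ and contains $K$. Choose

- $\gamma_1,\dots,\gamma_K\in\mathcal G$ within $\eta/4$ of 1, with sum $K$;
- $\ell_1,\dots,\ell_m\in\mathcal G$ and $K+2q$ further numbers, called *guards*, all in $(1-\frac34\eta,1-\frac12\eta)$;
- $\underline b\in(1-\eta,1-\frac34\eta)$ and $\overline b\in(1+\frac12\eta,1+\eta)$.

Choose them so that no nontrivial integer combination of these numbers with coefficients of modulus at most 6 vanishes. Then choose a positive $\omega\in\mathcal G$, with $\omega<\eta/10$, such that all these combinations exceed $20\omega$ in modulus. We call this property *genericity*.

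Extend $(\gamma_i)$ periodically and define $\theta_0=0$, $\theta_i=\theta_{i-1}+\gamma_i$. The point $\theta_i$ is the *main site* at position $i\in\mathbb Z$. The positions $i\equiv1,3,\dots,2q-1\pmod K$ are *choice positions*, and each of them also has an *early site* $\theta_i-\omega$. Main and early sites are *reset sites*. The points of $\ell_l+K\mathbb Z$ are *test sites*.

A *path* selects one reset site at every position. The gaps between consecutive sites of paths form the set

$$
\Gamma=\{\gamma_1,\dots,\gamma_K\}\cup\{\gamma_i-\omega,\ \gamma_{i+1}+\omega:\ i\text{ a choice position}\}.
$$

Each gap determines its two endpoints modulo $K$. We write $b''\to b'$ if the gap $b'$ starts where $b''$ ends. Denote the guards by $c_\gamma$, $\gamma\in\Gamma$, and put

$$
\mathcal B=\{\underline b,\overline b\}\cup\{c_\gamma:\gamma\in\Gamma\}\cup\{\ell_1,\dots,\ell_m\}\cup\Gamma\cup(\Gamma+\omega).
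$$

If $\theta'$ is a reset site, a difference $\theta-\theta'\ge0$ is a *reset lag* or a *test lag* when $\theta$ is a reset site or a test site, respectively. Both are *site lags*. The site lags below $3/2$ are $0$, $\omega$, the $\ell_l$ and the elements of $\Gamma$.

The next function will decide, from the two previous gaps, where a reset is forced or prevented.

**Lemma 2.** *There is a smooth $\Psi$, supported in $[2-3\eta,4]$ and vanishing near all site lags, such that $T(b,b',b''):=\Psi'(b+b')-\Psi'(b+b'+b'')$ satisfies the following.*

*(T1) $T(\underline b,b',b'')<0$ for $b'\in\mathcal B\setminus\Gamma$ and $b''\in\mathcal B$.*

*(T2) $T(c_{b'},b',b'')<0$ if $b',b''\in\Gamma$ and $b''\not\to b'$.*

*(T3) Let $b''\to b'\to\gamma$ be consecutive gaps of a path, with $b'$ ending at $\theta$. For $b\in\mathcal B$ with $b<\gamma$, we have $T(b,b',b'')>0$ unless $\theta+b$ is a site. Also $T(\gamma+\omega,b',b'')<0$ unless $\theta+\gamma+\omega$ is a site.*

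*Proof.* We prescribe $\psi_2=\Psi'$ at finitely many points near 2, and $\psi_3=-\Psi'$ at finitely many points near 3. By genericity, the following three groups of points are disjoint, and the first two contain no site lag.

1. For $b',b''\in\mathcal B$, let $\psi_2(\underline b+b')$ be $1$ if $b'\in\Gamma$ and $-1$ otherwise. Let $\psi_3(\underline b+b'+b'')=0$.
2. For $\gamma,b'\in\Gamma$, let $\psi_2(c_\gamma+b')$ be $1$ if $b'=\gamma$ and $3$ otherwise. Let $\psi_3=-2$ at $c_\gamma+\gamma+b''$ when $b''\in\Gamma$ and $b''\not\to\gamma$. Let $\psi_3=0$ on the rest of $c_\gamma+\Gamma+\Gamma$.
3. Consider the sums $b+b'$ and $b+b'+b''$ with $b',b''\in\Gamma$ and $b\in\{\ell_1,\dots,\ell_m\}\cup\Gamma\cup(\Gamma+\omega)$. Assign the value $0$ to site lags. Assign $-1$ to the other sums of the form $\theta_j+\omega-\theta'$ with $\theta'$ a reset site. Assign $2$ to all remaining sums.

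Small bumps around the points that are not site lags realize these values. The first two groups give (T1) and (T2), and also (T3) when $b$ is $\underline b$ or a guard.

For the other $b$ in (T3), it suffices that one of the two sums has value 2. Let $\theta$ be at position $i$. If $b=\ell_l$, this is so unless $i\equiv0$, and then $\theta+b$ is a test site. Otherwise $b$ is within $2\omega$ of some $\gamma_j$. The first sum has value 2 unless $j\equiv i\pm1$, and the second has value 2 unless $j\equiv i+1$ or $j\equiv i-2$.

This leaves $j\equiv i+1$. Since $b<\gamma$, either $\theta+b$ is an early site, or $\theta$ is early and $b=\gamma_{i+1}$. In the latter case $i\pm1$ are not choice positions, so $b+b'=\gamma_i+\gamma_{i+1}-\omega$ has value 2.

Finally, if $\theta+\gamma+\omega$ is not a site, it equals $\theta_{i+1}+\omega$. Each of the two sums then has value $-1$, or value $0$ if it starts from the main site of a choice position. At most one of $i-1$ and $i-2$ is a choice position, so $T\le-1$. ∎

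### 5.2 A reference kernel

Let $k_\eta\ge0$ be smooth, with integral 1 and support in $[1+2\eta,2-10\eta]$. Take it nondecreasing up to $1+3\eta$ and nonincreasing afterwards, with $|k_\eta-k_0|\le C\eta$ on $[1+3\eta,\infty)$. Put $g_\eta(t)=\int_t^\infty k_\eta$.

Choose a smooth $\phi:[0,\infty)\to[-1,1]$, supported in $[0,6/5]$, with primitive $\Phi(t)=\int_0^t\phi$, as follows.

- **(P1)** On $[0,6\eta]$, $\phi$ does not depend on $\zeta$ and is positive except for double zeros at $0$ and $\omega$.
- **(P2)** $\phi=1$ on $[0.9,1-2\eta]$, and $\phi>0$ on $[1-2\eta,\underline b)$.
- **(P3)** On $[\underline b-3\omega,\infty)$, $\phi=\zeta\phi_1$ with $\phi_1$ independent of $\zeta$. To the left of $\overline b$, $\phi_1$ is positive except for double zeros at the points of $\mathcal B$. It is negative on $(\overline b,6/5)$.
- **(P4)** For each choice position $i$, $\phi$ has equal integrals over $[\gamma_i-\omega,\gamma_i]$ and $[\gamma_{i+1},\gamma_{i+1}+\omega]$.
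- **(P5)** $\Phi(1-\eta/2)=\Phi(6/5)=0$.

Property (P5) is arranged by adjusting $\phi$ on $(6\eta,0.9)$ and $\phi_1$ on $(\overline b,6/5)$. It gives $\Phi(\underline b)<0<\Phi(\gamma)$ for all $\gamma\in\Gamma$. With $\phi_\kappa:=\phi\,\mathrm e^{\kappa\Phi}$, define

$$
g^*=g_\eta+(\mathrm e^{\kappa\Phi}-1)-\kappa^3\Psi,\qquad k^*=-(g^*)'=k_\eta-\kappa\phi_\kappa+\kappa^3\Psi'.\tag{9}
$$

Both $k^*$ and its derivative vanish at all site lags. Moreover $g^*=\mathrm e^{\kappa\Phi}$ on $[0,1+2\eta]$, and $g^*=0$ at all site lags above $3/2$.

### 5.3 Exact arithmetic with rational coefficients

**Proposition 2.** *Given $\kappa$, there are $\mu>0$ and $\sigma\ge2$, with $\sigma K/2\pi\in\mathbb N$, and trigonometric polynomials $P_0,P_1$ with rational coefficients, with the following properties. For every $\xi\in\mathbb Q\cap[0,1]$, the function*

$$
g(t)=\mathrm e^{-\sigma t}(P_0+\xi P_1)(2\pi t/K)
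$$

*satisfies $g(0)=1$ and $\|g-g^*\|\le\kappa^4$. With $k=-g'$:*

*(a) $k=k'=0$ at all reset lags, and $k'=0$ at all test lags.*

*(b) $\xi\in\Xi$ if and only if there are a path $(t_i)_{i\in\mathbb Z}$ and numbers $a_i$, with $(-1)^ia_i>0$ and $|a_i/a_{i-1}|\in[0.9,1.1]$, such that*

$$
\sum_{j\le i}a_jg(t_i-t_j)=0\ \ \text{for all }i,\qquad \sum_{t_j\le\theta}a_jk(\theta-t_j)\le0\ \ \text{at all test sites }\theta.\tag{10}
$$

*(c) If $\xi\in\Xi$, one can take $|a_i/a_{i-1}|=1+O(\kappa)$ and $a_{nK}=\Lambda^n$, where $\Lambda>1$ does not depend on $\xi$.*

*Proof. Step 1: A change of scale.* For $r\in\Gamma\cup\{\omega\}$, choose rationals $h(r)>1$ within $\nu$ of $g^*(r)$ such that

$$
h(\gamma_i-\omega)\,h(\gamma_{i+1}+\omega)=h(\gamma_i)\,h(\gamma_{i+1})\tag{11}
$$

at every choice position $i$. This is possible because $g^*$ satisfies (11), by (P4). Put $\Lambda_0=1$ and $\Lambda_i=h(\gamma_1)\cdots h(\gamma_i)$. Take $\mu\le\nu^2$, and take $\sigma$ so large that $\mathrm e^{-\sigma K}\le4^{-K}\nu^2$.

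The sites generate a free abelian subgroup of $\mathbb R$ of finite rank. By choosing values on a basis, we obtain a homomorphism $D$ from this group to the positive reals such that $\mathrm e^{\sigma t}D(t)$ is always rational. We can also ensure that $|D-1|\le\nu$ at all site lags in $[0,K]$, and that $\Lambda:=\Lambda_KD(K)>1$. Set $\lambda=\mathrm e^{-\sigma K}/D(K)\in\mathbb Q$.

Besides (a), we will impose

$$
g(r)=D(r)G(r)\ \text{ at reset lags},\qquad k(r)=\tfrac{2\pi}{K}D(r)G(r)\ \text{ at test lags},\tag{12}
$$

where $G$ has rational values, $G(0)=1$ and $G(r+K)=\lambda G(r)$.

*Step 2: Registers.* Given a path and sizes $a_i$, put $\hat a(t_i)=(-1)^ia_i/D(t_i)$, and put $\hat a=0$ at unused reset sites. Attach to each class $\theta$ of reset sites modulo $K$ the register

$$
S_\theta(t)=\sum_{s\in\theta+K\mathbb Z,\ s\le t}\lambda^{\lfloor(t-s)/K\rfloor}\hat a(s).
$$

The sum converges for sizes as in (b). The register changes only at the sites $s$ of its class, where it becomes $\hat a(s)$ plus $\lambda$ times its old value.

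Suppose a site of class $\theta$ at position $i$ is used. By (12), the equality in (10) at that site is equivalent to the assignment

$$
S_\theta:=\sum_{\theta'\ne\theta}(-1)^{i-i'+1}G(r)\,S_{\theta'},
$$

where $i'$ is the position of $\theta'$, and $r\in(0,K)$ is congruent to $\theta-\theta'$ modulo $K$. At a test site, the inequality in (10) says that the same sum, with $i=0$, is nonnegative.

By genericity, different pairs $(\theta,\theta')$ have different lags $r$, unless both sites are at choice positions. We may therefore prescribe these linear forms freely, provided that we are consistent on such pairs.

*Step 3: The assignments.* Write $S_i$ and $S_i^-$ for the registers of the main and early sites at position $i$. Group the positions $1,\dots,K$ into pairs $(i,i+1)$ with $i$ odd. The last $3q$ pairs are *cells*. A cell stores the value of a linear form $L$ in other registers through

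$$
S_i:=h(\gamma_i)S_{i-1}+\nu L,\qquad S_{i+1}:=h(\gamma_{i+1})(S_i-\nu L).
$$

Until the next passage through the cell, that value is available as $(S_i-S_{i+1}/h(\gamma_{i+1}))/\nu$. Denote the contents of the first $q$ cells by $\bar v=(\bar v_1,\dots,\bar v_q)$. The last $2q$ cells store $S_i^-$ and $S_i$ for the choice positions $i$. Denote their contents by $\bar S_i^-$ and $\bar S_i$.

At the choice position $i=2l-1$, with $L=\Lambda_{i-1}(Y\bar v)_l$, use

$$
\begin{aligned}
S_i^-&:=h(\gamma_i-\omega)(S_{i-1}+L)+\lambda\bar S_i^-,\\
S_i&:=h(\gamma_i)(S_{i-1}+L)+\lambda\bar S_i-h(\omega)(S_i^--\lambda\bar S_i^-),\\
S_{i+1}&:=h(\gamma_{i+1}+\omega)(S_i^--\lambda\bar S_i^-)+h(\gamma_{i+1})(S_i-\lambda\bar S_i)-h(\gamma_i)h(\gamma_{i+1})L.
\end{aligned}
$$

With the same $i$, the cell $\bar v_l$ stores

$$
\frac{\Lambda_K\,(S_i^--\lambda\bar S_i^-)}{h(\gamma_i-\omega)\,\Lambda_{i-1}}.
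$$

At the test site $\ell_l$, use a small positive rational multiple of the $l$-th entry of $H\bar v+(H_0+\xi H_1)S_0$.

The only nonzero coupling between sites at choice positions is $G(\omega)=h(\omega)$, so $G$ is well defined. It is affine in $\xi$. Since $Y$ and $\lambda$ are $O(\nu^2)$, the values prescribed by (12) on $[0,K)$ are within $O(\nu)$ of those of $g^*$ and $k^*$.

*Step 4: Proof of (b) and (c).* Suppose the equalities in (10) hold. Put $M_n=S_0(nK)>0$ and $v_n=\bar v(nK)/M_n$. Let the $l$-th entry of $w_n$ be 1 exactly when the early site at position $nK+2l-1$ is used.

Just after a choice position $i$, the differences $S_i^--\lambda\bar S_i^-$ and $S_i-\lambda\bar S_i$ are the values of $\hat a$ at its two sites. One of them is zero. The other is $h(\gamma_i-\omega)(S_{i-1}+L)$ at the early site, or $h(\gamma_i)(S_{i-1}+L)$ at the main site. By (11), $S_{i+1}=h(\gamma_i)h(\gamma_{i+1})S_{i-1}$ in both cases. The same identity holds for cells.

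Hence, in the period starting at $nK$, each even position $i$ receives the value $\Lambda_iM_n$, and $M_{n+1}=\Lambda_KM_n$. At the choice position $i=2l-1$ we get $S_{i-1}+L=\Lambda_{i-1}M_n(1+(Yv_n)_l)$. The formula for $\bar v_l$ now gives the recursion in (5), and the tests are the inequalities in (5).

Conversely, a $\xi$-orbit defines a path through $(w_n)$. With $M_n=\Lambda_K^n$, the formulas above define $\hat a$ at the choice positions and then all the registers. At the other sites put $\hat a(s)=S_\theta(s)-\lambda S_\theta(s-K)$. All assignments and tests hold. Since $v_n$ is bounded, consecutive values of $\hat a$ along the path have ratio $h(\gamma)+O(\nu)=1+O(\kappa)$, where $\gamma$ is their gap. After multiplication by a constant, $a_{nK}=\Lambda^n$.

*Step 5: Approximation.* Extend $g^*$ smoothly with support in $[-1,4]$, and form $\sum_{j\ge0}\mathrm e^{-\sigma Kj}g^*(t-jK)$. Correct this function by bumps of size $O(\nu)$ around the site lags in $(0,K)$, repeated with the same factors $\mathrm e^{-\sigma Kj}$. We obtain $\tilde g$ satisfying (a) and (12), with $\|\tilde g-g^*\|=O(\nu)$ and with $\mathrm e^{\sigma t}\tilde g(t)$ smooth and $K$-periodic.

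Approximate this periodic function in $C^4$ by a trigonometric polynomial, and restore the finitely many conditions on $[0,K)$ by Hermite interpolation. These conditions are rational linear equations in the coefficients, because the lags lie in $\mathcal G$, $\sigma K/2\pi$ is an integer, and $\mathrm e^{\sigma r}D(r)G(r)\in\mathbb Q$. Their rational solutions are therefore dense among their real solutions.

Do this for $\xi=0$ and $\xi=1$, and interpolate affinely. For small $\nu$ we get $\|g-g^*\|\le\kappa^4$. ∎

The Laplace transform of $g(Kt/2\pi)$ has the form $N_\xi(s)/Q(s)$. Both polynomials are monic with rational coefficients, and $\deg Q=\deg N_\xi+1$. The numerator is affine in $\xi$. The denominator is independent of $\xi$, with all roots on $\operatorname{Re}s=-\sigma K/2\pi$. Since $g'(0)=0$, the plant

$$
P_\xi(s)=\frac{Q(s)-sN_\xi(s)}{N_\xi(s)}
$$

is strictly proper. Let $(A_p,B_p,C_p)$ be its controller canonical form. Then $A_F$ has characteristic polynomial $Q$, and its kernel has transform $1/(s+P_\xi)=N_\xi/Q$. This proves Theorem 1(i).

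From now on we rescale time so that the kernel is $g$ itself. This multiplies $\varepsilon$ and $\rho$ by a constant, and we choose $\rho_0$ so that $\rho\le1/4$ in the new unit.

## 6 Analysis of the closed loop

### 6.1 Locking to the square wave

Let $\Omega(t)$ be the difference between the maximum and the minimum of $u$ on $[t-2,t]$.

**Definition 2.** A solution is *locked at $t_n$* if its jumps in $[t_n-\frac32,t_n+\frac12]$ form two groups, called *bursts*, which start at $t_{n-1}$ and $t_n$, last at most $\beta$ each, and satisfy

$$
1-\beta\le t_n-t_{n-1}\le1+\beta^2,\qquad -a_n/a_{n-1}\in[0.9,1.1],\qquad R_{n-1},R_n\le\beta^2 .
$$

Here $a_n=a(t_n)$, and $R_n|a_n|$ is the sum of $|a(s)|$ over the later jumps of the same burst. A burst is *simple* if it has only one jump time. △

**Lemma 3.** *For every small $\beta$ there is $\delta\in(0,1/4)$ with the following property. Suppose that $A_F$ is Hurwitz, $\int\mathrm e^{r/2}|k-k_0|\,dr\le\delta$ and $\int\mathrm e^{r/2}|k'|\,dr\le30$. Suppose that a solution satisfies, for some $\bar t\ge1/\delta$,*

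$$
\Omega(\bar t)=2,\qquad \Omega(t)\le2\mathrm e^{\delta(\bar t-t)}\ \text{ for }t\le\bar t,\qquad |f|,|\dot f|\le\delta\ \text{ on }[\bar t-1/\delta,\bar t].
$$

*Then it is locked at some $t_0\in[\bar t-1/\delta,\bar t-1]$, with $1\le|a_0|\le3$.*

*Proof.* Suppose there are counterexamples with $\delta\to0$. In this proof $o(1)$ refers to that limit. Shift $\bar t$ to 0, and subtract a constant from $u$ and $E$ so that the extreme values of $u$ on $[-2,0]$ are $\pm1$. Along a subsequence, $u\to\bar u$ weakly-* and $E\to\bar E=k_0*\bar u$ uniformly, on compact subsets of $(-\infty,0]$. By (4), $e$ is locally uniformly bounded.

A value sampled in $(t,t+1]$ is within $o(1)$ of an average of values of $u$ on $[t-2,t]$. So, up to $o(1)$, the maximum of $u$ on $[t-2,t]$ is nonincreasing in $t$, and the minimum is nondecreasing. Their difference is at most $2+o(1)$. They therefore tend to $1$ and $-1$, and $|\bar u|\le1$.

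Suppose that $u\to1$ along times tending to $s$. Along a subsequence, the last jump times preceding these times tend to some $s'\in[s-2,s]$. Then $\bar u=1$ on $[s',s]$ and $\bar E(s')=1$. Since $k_0>0$ on $(1,2)$, it follows that $\bar u=1$ almost everywhere on $[s'-2,s'-1]$. In particular, $u\to1$ along times tending to $s'-2$.

Iterating gives times $s_{j+1}\le s_j-2$ such that $\bar u=1$ on $[s_{j+1},s_j-1]$. Thus $\bar u=1$ on intervals of length at least 1 that are separated by intervals of length exactly 1. The same holds for the value $-1$. Both statements can hold only if, on some half-line, $\bar u$ is a shift of the square wave of Example 1. Normalize this shift to zero.

Fix a small $\epsilon>0$ and an interval $[n,n+1]$ in that half-line. After a jump in $[n+\epsilon,n+1-\epsilon]$, the values of $u$ up to time $n+1-\epsilon/2$ would be values of $E$ bounded away from $(-1)^n$. This contradicts $u\to\bar u$. So, for small $\delta$, the jumps in any fixed bounded part of the half-line lie within $\epsilon$ of the integers.

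The first jump near $n$ has size $2(-1)^n+O(\epsilon)$. By (R3), the others have total absolute size $O(\epsilon)$. For $\epsilon$ small compared with $\beta^2$, the solution is locked, which is a contradiction. ∎

Take $\beta$ small enough for the next proof, and $\delta$ from Lemma 3. Take $\eta\le\beta^2$ with $\int\mathrm e^{r/2}|k_\eta-k_0|\,dr\le\delta/2$. For small $\kappa$, the kernels of Proposition 2 then satisfy the hypotheses of Lemma 3.

We next consider solutions that are locked at $t_0$, with $1\le|a_0|\le3$, and satisfy

$$
\Omega(t)\le6\,\mathrm e^{(t_0-t)/4}\ \ (t\le t_0),\qquad |f^{(i)}(t)|\le\kappa^4\mathrm e^{-(t-t_0)}\ \ (t\ge t_0,\ i\le3).\tag{13}
$$

All statements below apply for as long as the solution is defined.

**Lemma 4.** *Such a solution is locked at the starting times $t_1<t_2<\cdots$ of consecutive bursts. For $n\ge1$ we have $e(t_n)=0$, and $a_ne\ge0$ on $[t_{n-1}+\frac12,t_n]$. With $\bar R=R_{n-1}+R_{n-2}+\kappa$, we have $R_n\le\bar R/100$, and burst $n$ ends by the time $t_{n-1}+1+3\eta+C\bar R$.*

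*Proof.* Argue by induction, normalizing $t_{n-1}=0$ and $a_{n-1}=-1$. By (13) and the bounds on the earlier ratios, $|u(\frac12)-u(\frac12-r)|\le C\mathrm e^{r/2}$, and $|f^{(i)}|\le\kappa^4$ for $t\ge0$. So (3) and (4) give, on $[0.5,1.6]$,

$$
e(t)=\sum_{s\le t}a(s)k^*(t-s)+O(\kappa^4),\qquad z(t)=-\sum_{s\le t}a(s)g^*(t-s)+O(\kappa^4),\tag{14}
$$

as long as the new jumps have bounded total size. The first estimate also holds for two derivatives between jumps. By (4), the terms containing $\Psi$ contribute $O(\kappa^3)$. Hence

$$
|e(t)-e_0(t)|\le C\bar R\le C\beta^2,\qquad e_0(t):=a_{n-2}k_\eta(t-t_{n-2})-k_\eta(t).
$$

The function $e_0$ is nonincreasing on $[0.5,1+3\eta]$. It is at least $1-t-C\beta^2$ on $[0.5,1]$, and at most $-1/2$ on $[1+3\eta,1.6]$. Also $z(\frac12)>0$, because $g_\eta(\frac12)=1$ and $g_\eta(\frac12-t_{n-2})$ is close to $1/4$.

By (R1) and (R2), the next jump occurs at some $t_n\in[1-C\beta^2,1+3\eta]$, with $e\ge0$ before it and $e(t_n)=0$. By (14), $|a_n-1|\le C\beta$. Up to time $1.6$, new jumps act only at lags where $|k|\le C\kappa$. By (R3), their total absolute size $V$ satisfies $V\le C+C\kappa V$, so (14) remains valid.

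Let $t'\le1+3\eta$ be the last zero of $e$ in $[t_n,1.6]$. We have $|e_0|\le C\bar R$ at $t_n$ and at $t'$. By monotonicity, $|e|\le C\bar R$ on $[t_n,t']$. After $t'$ we have $e<0$, so by (R1) further jumps have total size at most $|z(t')|$, and they stop once $z<0$. Now (R3) gives

$$
R_n\le C(t'-t_n)\bar R\le C\beta^2\bar R,
$$

and $z$ is negative by the time $1+3\eta+C\bar R$. For a small absolute $\beta$, all the claims follow. ∎

### 6.2 Every deviation leads to decay

**Lemma 5.** *If $\zeta$ and then $\kappa$ are small, there is $N_0$, independent of the solution, such that the following hold for $n\ge N_0$.*

*(a) $t_n-t_{n-1}=b_n+o(1)$ for some $b_n\in\mathcal B$, called the label of burst $n$.*

*(b) $|a_n/a_{n-1}|\le1+\kappa\Phi(b_n)+o(\kappa)$.*

*(c) If burst $n-1$ is not simple, or if $b_{n-1}\notin\Gamma$, then $b_n=\underline b$.*

*(d) If $b_{n-2},b_{n-1}\in\Gamma$ and $b_{n-2}\not\to b_{n-1}$, then $b_n\notin\Gamma$.*

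*Proof.* We keep the normalization $t_{n-1}=0$, $a_{n-1}=-1$, and enlarge $N_0$ when needed.

*Step 1: Labels.* By Lemma 4, $R_n\le\kappa/20$ after a number of bursts that depends only on $\kappa$. The later jumps of bursts $n-1$ and $n-2$ then contribute less than $\kappa/2$ to $|e|$. By (P2), $e>0$ on $[0.9,1-2\eta]$. Hence gaps are at least $1-2\eta$, and bursts last at most $6\eta$.

For $t\ge1-2\eta$, burst $n-2$ therefore acts only at lags beyond the support of $k_\eta$. On $[1-2\eta,t_n]$, (14) becomes

$$
e(t)=\kappa\phi_\kappa(t)-\kappa{\sum}'a(s)\phi_\kappa(t-s)-\mathcal K(t)+O(\kappa^3),\tag{15}
$$

where $\sum'$ runs over the later jumps of burst $n-1$ and $\mathcal K(t)=k_\eta(t)-\sum'a(s)k_\eta(t-s)$. The function $\mathcal K$ vanishes for $t\le1+2\eta$. It is nonnegative for $t\le1.6$, because $k_\eta$ is nondecreasing up to $1+3\eta$ and exceeds $1/2$ on $[1+3\eta,1.6]$.

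Thus $e/\kappa=\phi+O(\kappa)$ on $[1-2\eta,1+2\eta]$ before the jump. Since $\phi<0$ just beyond $\overline b$, claim (a) follows. Similarly,

$$
a_n=\mathrm e^{\kappa\Phi(t_n)}-{\sum}'a(s)+O(\kappa^2)=1+O(\kappa).\tag{16}
$$

*Step 2: The structure of a burst.* For $0\le r\le6\eta$,

$$
\kappa^{-1}e(t_n+r)=-\phi(r)+\zeta\phi_1(b_n+r)-\kappa^{-1}\mathcal K(t_n+r)+o(1),\tag{17}
$$

and the error is $o(1)$ together with two derivatives. The function $e$ is $C^1$ across jumps, since $k(0)=k'(0)=0$. Moreover $e(t_n)=0$ and $\dot e(t_n)\le0$.

Let $C'$ denote constants independent of $\zeta$ and $\kappa$. By (P1), for small $\zeta$ the function (17) is strictly concave on a fixed interval starting at $r=0$. It is therefore negative on $(0,6\eta]$, except possibly in the zone $|r-\omega|\le C'\sqrt\zeta$. In this zone $|e|\le C'\zeta\kappa$.

By (R1), a second jump can occur only in this zone. Its size is then within $C'\zeta\kappa$ of $-\kappa\Phi(\omega)$, where $\Phi(\omega)>0$ does not depend on $\zeta$. By (R1) and (R3), all further jumps have total absolute size at most $C'\zeta\kappa$ and occur before $r=2\omega$.

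Apply this to burst $n-1$, whose signs are opposite. If it is not simple, its later jumps lie in $[\omega/2,2\omega]$, and their sum is dominated by a positive jump of order $\kappa$. So $\sum'a(s)\ge0$, and (16) gives (b).

*Step 3: Transitions.* Suppose burst $n-1$ is not simple. The function $\phi_1$ is positive on $[\underline b-2\omega,\underline b-\omega/2]$. So, without a new jump, (15) would give $e(\underline b)\le-c\kappa^2+O(\kappa^3)<0$, with $c>0$ independent of $\kappa$. Hence $t_n<\underline b$, and $b_n=\underline b$.

Suppose now that burst $n-1$ is simple. Without a new jump, (14) would give

$$
e(b)=\kappa^3\big(T(b,b_{n-1},b_{n-2})+o(1)\big),\qquad b\in\mathcal B .
$$

A negative value of $T$ thus forces $b_n\le b$. Property (T1) completes the proof of (c). Property (T2) gives (d), because every guard is smaller than every element of $\Gamma$. ∎

Since $\underline b\notin\Gamma$, once the label $\underline b$ occurs it repeats forever. Since $\Phi(\underline b)<0$, the sizes then decay geometrically.

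**Lemma 6.** *If $\xi\notin\Xi$, there is $N(\xi)$ such that every solution in Lemma 4 has $b_n=\underline b$ for all $n\ge N(\xi)$.*

*Proof.* Otherwise, by Lemma 5, there are solutions with arbitrarily long runs of simple bursts whose labels lie in $\Gamma$ and satisfy $b_{n-1}\to b_n$. Normalize time and size at the middle of each run and pass to a limit. By (4) and (13), the contributions of $f$ and of the jumps before the run tend to zero.

We obtain $(t_n,a_n,b_n)_{n\in\mathbb Z}$ satisfying (3) with $f=0$, with $z(t_n)=e(t_n)=0$, and with the ratio and sign conditions of Lemma 4. The $b_n$ are the gaps of a path.

Let $d_n=t_n-t_{n-1}-b_n$ and $\bar d=\sup_n|d_n|=o(1)$. The number $t_n-t_{n-j}$ is within $j\bar d$ of a reset lag, where $k=k'=0$. Near $b_n$ we have $|k''|\ge c\kappa$, with $c>0$ independent of $\kappa$. For $r\ge2-10\eta$ we have $|k''(r)|\le O(\kappa^3)\mathrm e^{-r}$. Taylor's formula applied to $e(t_n)=0$ gives

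$$
\frac{c\kappa}{2}\,d_n^2\le O(\kappa^3)\sum_{j\ge2}0.9^{-j}\,\mathrm e^{-0.9j}\,(j\bar d)^2=O(\kappa^3)\,\bar d^{\,2}.
$$

For small $\kappa$ this forces $\bar d=0$.

After a shift and possibly a change of sign, $(t_n)$ is therefore a path with $(-1)^na_n>0$. Each test site lies in an interval $[t_{nK}+\frac12,t_{nK+1}]$, where $e\le0$. So (10) holds, and Proposition 2(b) gives $\xi\in\Xi$, a contradiction. ∎

### 6.3 Proof of Theorem 1

Item (i) was proved in Section 5.3, and the last claim is Proposition 1.

*Proof of (ii).* Let $x_0=x(0,0)\ne0$. Choose $M_0$ such that $|f^{(i)}(t)|\le M_0\mathrm e^{-t}|x_0|$ for $i\le3$. Jumps do not increase $|x|$. So, by (R3), there is $M_1\ge6M_0\kappa^{-4}$, independent of the solution, such that

$$
\mathrm e^{\delta t}\,\Omega(t)<M_1|x_0|\tag{18}
$$

on $[0,1/\delta]$.

Suppose (18) fails for the first time at $\bar t$. Scale the solution so that $\Omega(\bar t)=2$. Then $|x_0|\le2\mathrm e^{\delta\bar t}/M_1$, and hence

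$$
|f^{(i)}(t)|\le\kappa^4\mathrm e^{\delta\bar t-1-t}\le\kappa^4\mathrm e^{-(t-\bar t+1/\delta)}.
$$

By Lemma 3, the solution is locked at some $t_0<\bar t$, and (13) holds. Moreover $|a_0|\le\Omega(t_0)<M_1\mathrm e^{-\delta t_0}|x_0|$.

By Lemmas 4–6, the sizes grow by at most the factor $1.1^{N(\xi)}$. After that they shrink by the factor $1+\kappa\Phi(\underline b)/2<1$ at every burst. So, whether or not (18) fails,

$$
\Omega(t)\le M_2\,\mathrm e^{-\alpha t}|x_0|\qquad\text{for all }t.
$$

Here $\alpha\in(0,\delta]$ does not depend on $\xi$, and $M_2$ does not depend on the solution. Applying (4) to $F(r)=\mathrm e^{A_Fr}\mathbf e$ gives the same decay for $|x(t)|$.

*Proof of (iii).* Take the path and sizes of Proposition 2(c), and set

$$
x(t)=-\sum_{t_n\le t}a_n\,\mathrm e^{A_F(t-t_n)}\mathbf e .
$$

By (10), the jump at $t_n$ resets $z$ to zero. By Proposition 2(a), $e(t_n)=0$. The gaps exceed $\rho$, so these jumps are allowed.

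It remains to show that $a_ne\ge0$ on $[t_{n-1},t_n]$, since then $ez\ge0$ throughout. Normalize $t_{n-1}=0$ and $a_{n-1}=-1$, and let $b''\to b'\to\gamma=t_n$ be the last three gaps. It suffices to show that $e\ge0$ on $[6\eta,\gamma]$ and $e\le0$ on $[\gamma,\gamma+6\eta]$.

On $[6\eta,0.9]$, the term $a_{n-2}k_\eta(t+b')$ is at least $0.1$, and all other terms are $O(\kappa)$. On $[0.9,\gamma]$,

$$
e(t)=a_{n-2}k_\eta(t+b')+\kappa\phi_\kappa(t)+\kappa^3T(t,b',b'')+O(\kappa^4).
$$

The first two terms are nonnegative, and the first vanishes near $\mathcal B$. Outside small fixed neighborhoods of the points of $\mathcal B$, the second term makes $e$ positive. Near a point of $\mathcal B$ that does not fall on a site, $e>0$ by (T3). Near a site, $e$ is convex, and at the site $\dot e=0$ and $e\ge0$, by Proposition 2(a) and (10). Hence $e\ge0$ on $[6\eta,\gamma]$.

On $[\gamma,\gamma+6\eta]$, Step 2 of Lemma 5 gives $e\le0$ outside a small zone around $\gamma+\omega$. In that zone $e$ is concave. If $\gamma+\omega$ falls on a site, then $e=\dot e=0$ there, so $e\le0$ in the zone. Otherwise, write

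$$
e(t)=\kappa\big(\phi_\kappa(t)-a_n\phi_\kappa(t-\gamma)\big)+\kappa^3T(t,b',b'')+O(\kappa^4).
$$

The first term is strictly concave and has a double zero at $\gamma+\omega$. It dominates outside a small fixed neighborhood of that point. Inside the neighborhood, $T<0$ by (T3). Again $e\le0$.

Thus the restriction of $x$ to $t\ge0$ is a solution of (2). Since $a_{nK}=\Lambda^n$ and the gaps are bounded, a multiple of it satisfies $|x(t)|\ge\Lambda^{t/K}$. Reducing $\alpha$ if necessary and undoing the change of time completes the proof. ∎

## 7 Application to piecewise Lyapunov functions

Let $\rho=0$ and fix a rational $\varepsilon\ge0$. Then (2) is a homogeneous hybrid system of the form studied in [7, Section 6.2].

**Definition 3.** A *certificate with $N$ pieces* is a continuous function $V$ that equals $x^\top P_ix$ on regular-closed cones $\mathcal X_i=\{x^\top Q_ix\ge0\}$, $i=1,\dots,N$, which cover the state space, and that satisfies $V(x)\ge|x|^2$ together with

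$$
2x^\top P_iA_Fx\le-|x|^2\ \text{ on }\operatorname{int}\mathcal X_i\cap\operatorname{int}\mathcal C,\qquad V(A_Jx)\le V(x)\ \text{ on }\mathcal D .
$$

Here the $P_i$ and $Q_i$ are symmetric matrices. △

By [7, Theorems 1 and 2], such a densely checked inequality on a regular-closed flow set implies $\frac d{dt}V(x(t))\le-|x(t)|^2$ almost everywhere along flows. A certificate therefore implies GES.

**Corollary 2.** *Consider the family of Theorem 1.*

*(a) For every computable $N:\mathbb Q\to\mathbb N$, there is a rational $\xi$ for which the loop is GES with rate $\alpha$ but has no certificate with at most $N(\xi)$ pieces.*

*(b) For every algorithm that halts only on loops that are not GES, there is a rational $\xi$ for which the loop is unstable with rate $\alpha$ and the algorithm does not halt.*

*Proof.* For a given $N$, the existence of a certificate is a first-order sentence over the reals, so it is decidable by Tarski's theorem [17]. If (a) failed, $\Xi$ would be decidable. If (b) failed, $\Xi$ would be recursively enumerable, and so would the set of non-halting machines. ∎

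**Remark 3.** The proof of (a) applies to any sound class of semialgebraic Lyapunov functions with a computable bound on their description. This includes polynomials and max-min combinations of quadratic forms. By (b), no sound algorithmic search for growing oscillations or Chetaev functions detects all unstable loops. △

## 8 Conclusions

We have shown that one Clegg integrator makes the stability of a linear feedback loop undecidable. The result holds for rational plants of fixed order, it is unaffected by the standard regularizations, and it separates exponential decay from exponential growth by a fixed margin. Every terminating, sound stability test for this class is therefore conservative.

The order $n_p$ produced by the proof is very large, and we have not computed it. The smallest order at which undecidability occurs remains open, as does the case of the deterministic reset rule in Remark 2.
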